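\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kF}{k_\text{F}}
\newcommand{\vF}{v_\text{F}}
\newcommand{\EF}{E_\text{F}}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\newcommand{\titleinfo}{Establishing perpetual motion of an impurity in a strongly repulsive Bose gas without integrability}
\title{\titleinfo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity in a strongly repulsive one-dimensional (1D) Bose gas has been seen to keep a finite velocity for twelve Fermi times. Whether such motion lasts forever has been settled only for weak impurity coupling or in an integrable limit. Here, we prove that it does at strong coupling, without integrability and uniformly in the number of atoms. To leading order in the inverse coupling, every eigenstate of bounded excitation energy has the velocity of a polaron whose missing momentum is carried by the host at no less than the plasmon energy. Stopping the impurity therefore costs a fixed fraction of the Fermi energy, even though the polaron band becomes arbitrarily narrow. For an impurity created by a spin flip or set in motion by a kick, we bound the infinite-time velocity from both sides. At sufficiently strong repulsion it is strictly positive for any given initial momentum up to $0.65\,\kF$.
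\end{abstract}
\maketitle

Landau explained flow without friction by showing that energy and momentum conservation can forbid every process that would slow a moving body~\cite{Landau}. In one dimension the argument fails for a heavy obstacle, because the fluid absorbs the momentum $2\hbar\kF$ at no cost in energy. A single atom is different, since it recoils. Numerical work predicted that it keeps part of its momentum~\cite{Mathy,Knap}, and Horvath \textit{et al.} have now observed this with cesium atoms~\cite{Horvath}. Their steady-state data cover initial momenta $Q\le0.6\,\kF$ and times up to $12\,t_\text{F}$, with impurity and host couplings as large as $(\gamma_i,\gamma)=(11.5,19.4)$.

No measurement or simulation of finite duration can exclude a slow decay, and the available infinite-time results do not reach this regime. Kinetic theory requires weak coupling~\cite{Burovski}. Lychkovskiy's rigorous bound $|v_0-v_\infty|\le g_in_\text{1D}/[m(v_c-v_0)]$, with $v_c\le\vF$, holds at any coupling but excludes a full stop only if $\gamma_i<\pi^2/4$~\cite{Lych}. The exact final velocities after an injection~\cite{Gamayun18,SantAna} or a kick~\cite{Gamayun24} are known for McGuire's integrable model, in which $\gamma=\infty$~\cite{McGuire}. For finite $\gamma\ne\gamma_i$, three-body collisions are diffractive~\cite{Lamacraft} and the conserved polaron rapidity is lost. The lowest state at a given momentum still moves with the slope of the spectral edge~\cite{Knap}. At strong coupling, however, the energy deposited by a kick exceeds the whole width of the polaron band by a factor of order $\gamma_i$, so that state says little about the outcome.

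Here, we determine the possible velocities of \emph{all} eigenstates with an excitation energy of order $\EF$, and deduce that the impurity does not stop. We use the Bethe ansatz only for the host without an impurity.

We consider $N-1$ bosons and one impurity of the same mass on a ring. In units $\hbar=2m=n_\text{1D}=1$ the circumference is $N$, and $\kF=\pi$, $\vF=2\pi$, $\EF=\pi^2$. The Hamiltonian is that of Ref.~\cite{Horvath},
\begin{equation}
\hat H=-\partial_X^2-\sum_l\partial_{x_l}^2+2\gamma\sum_{l<l'}\delta(x_l-x_{l'})+2\gamma_i\sum_l\delta(x_l-X).
\end{equation}
Let $\Omega$ and $E_0$ be the ground state and ground-state energy of $N$ identical bosons with coupling $\gamma$ on the same ring. For total momentum $Q$ and energy $E$ we define
\begin{equation}
\omega=E-E_0-Q^2/N,\qquad \hat V=2\hat P_\text{imp}-2Q/N .
\end{equation}
These are the excitation energy and the impurity velocity in the center-of-mass frame. The result involves the plasmon branch of the Tonks-Girardeau gas and a velocity scale,
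\begin{equation}
\varepsilon(q)=|q|(2\kF-|q|)\quad(|q|\le\kF),\qquad v_*=\frac{2\pi}{3\gamma_i}\,\vF .
\end{equation}

\begin{theorem}[Landau criterion at strong coupling]
Fix $K,\bar\omega,\delta>0$. There are $\gamma_0$ and $N_0$ such that the following holds for $\gamma_0\le\gamma_i\le K\gamma<\infty$ and $N\ge N_0$. For every normalized eigenstate of $\hat H$ with total momentum $Q$ and $\omega\le\bar\omega$, there is a $q\in[-\kF,\kF]$ with
\begin{equation}
\varepsilon(q)\le\omega+\delta,\qquad
\left|\frac{\la\hat V\ra}{v_*}-\sin\frac{\pi(Q-q)}{\kF}\right|\le\delta .
\end{equation}
\end{theorem}

In particular, for $0<Q\le\kF/2$ the impurity moves forward in every stationary state whose energy lies a fixed amount below $\varepsilon(Q)$. This threshold does not shrink as $\gamma_i$ grows. The ratio $\gamma_i/\gamma$ is arbitrary below $K$; the experiment has $\gamma_i<\gamma$.

We now turn to the dynamics, starting from $\Psi_\text{in}=e^{iQX}\Phi$. In the \emph{spin-flip} protocol $\Phi=\Omega$: one host atom is converted into the impurity, as by a radio-frequency pulse, and given momentum $Q$. In the \emph{kick} protocol $\Phi$ is the ground state of $\hat H$. As in Refs.~\cite{Lych,Gamayun18}, the final velocity $v_\infty$ is the infinite-time average of the mean velocity on the ring. The emitted excitations thus return to the impurity infinitely often.

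\begin{theorem}[Perpetual motion]
Fix $K,\delta>0$. There are $\gamma_0$ and $N_0$ such that, for $\gamma_0\le\gamma_i\le K\gamma<\infty$, $N\ge N_0$ and every allowed momentum $|Q|\le\kF$, both protocols give
\begin{equation}
\left|\frac{v_\infty}{v_*}-\sin\frac{\pi Q}{\kF}\right|\le2\left(\frac Q\kF\right)^2+\delta .
\label{main}
\end{equation}
\end{theorem}

The function $\sin\pi x-2x^2$ is concave, vanishes at $x=0$ and exceeds $0.04$ at $x=0.65$. Hence, for any $Q_1>0$ and sufficiently large $\gamma_i$, the ratio $v_\infty/v_*$ has a positive lower bound, independent of $N\ge N_0$, on the whole interval $Q_1\le Q\le0.65\,\kF$. At $Q=0.2\,\kF$, for example, it lies between $0.50$ and $0.67$.

The mechanism is easiest to see by numbering the atoms along the ring. The impurity then hops on a lattice of labels, and $v_*\sin(\pi k/\kF)$ is the group velocity of the resulting cosine band. This picture is well known from strong-coupling expansions~\cite{Ogata,Fuchs,Matveev,chain}, and it has been used in rigorous work on ground-state energies~\cite{Agerskov}. Such expansions do not control infinite times in a large system, where the neglected terms far exceed the level spacing. Our proof rests instead on two properties of each exact eigenstate. First, the lattice momentum can differ from $Q$ only if the host carries the difference, which costs at least the plasmon energy. Second, the hopping amplitude is proportional to the force exerted by the neighboring atom. In a stationary state this force must balance the pressure of the gas, which a bounded excitation energy cannot change. Both properties are proved in the Supplementary Materials.

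The theorems are asymptotic. We have not computed $\gamma_0$, so they do not certify the particular value $\gamma_i=11.5$. The protocols are also idealized. The experiment accelerates the impurity at $\gamma_i=0$ and quenches the host, in a trap. Sudden injection of a bare impurity deposits an energy of order $\gamma_i\EF$, and Theorem~1 then constrains only the low-energy components of the state. We make no claim about the sign of $v_\infty$ for supersonic momenta.

In summary, dissipationless motion at strong repulsion needs no conservation law beyond energy and momentum, and it persists for all times in arbitrarily large systems. Natural next steps are explicit error terms and unequal masses, for which the translation symmetry of the label lattice is lost.

\clearpage
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\arabic{section}}
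\begin{center}
{\large\textbf{Supplementary Materials of\\ ``\titleinfo''}}
\end{center}

It suffices to prove the theorems along an arbitrary sequence of systems and states with $N\to\infty$, $\gamma_i\to\infty$ and $\gamma_i\le K\gamma$. The symbols $o(1)$ and $\limsup$ refer to this sequence, with the auxiliary parameters $R,\sigma,\rho$ held fixed. Positive constants $c,C$ may depend on $K$, and on $\bar\omega$ once we assume $\omega\le\bar\omega$. Any other dependence is shown by a subscript. A Galilean boost changes $Q$ by $2\pi$ and preserves $\omega$ and $\la\hat V\ra$, so we take $|Q|\le\pi$. Inner products are antilinear in the first argument, and $\cP=2\pi^2/3$ is the Tonks-Girardeau pressure. Note that $v_*=2\cP/\gamma_i$.

\section{Properties of the host gas}

Let $E_0(L)$ be the ground-state energy of $N$ bosons on a ring of length $L$, so that $E_0=E_0(N)$. Let $e(m,b)$ be that of $m$ bosons on an interval of length $b$ with Neumann ends. These ground states are positive, so they also minimize the energy among non-symmetric functions. We extend $\varepsilon$ with period $2\pi$. It is a concave increasing function of the distance to $2\pi\mathbb Z$, and hence subadditive.

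\begin{lemma}\label{host}
For large $\gamma$:

(a) Every $N$-boson eigenstate with energy $E$ and momentum $P$ obeys $E-P^2/N\ge E_0+(1-C/\gamma)\varepsilon(P)$.

(b) $E_0\le CN$, $\partial_\gamma E_0\le CN/\gamma^2$, and $E_0(N-t)=E_0+\cP t+o(1)$ for fixed $t$.

(c) $e(m,b)\ge c\,m\min(m^2/b^2,\gamma m/b)$ for $m\ge2$.

(d) $e(N-m,b)\ge E_0-C(m+1)$ for $0\le m\le N$ and $b\le N$.
\end{lemma}

\begin{proof}
(a) A complete set of eigenstates is labeled by the real solutions of~\cite{LL,Dorlas}
\[
k_j+\frac2L\sum_l\arctan\frac{k_j-k_l}\gamma=q_j\equiv\frac{2\pi I_j}L .
\]
Here $I_1<\dots<I_N$ lie in $\mathbb Z+(N+1)/2$, $E=\sum k_j^2$ and $P=\sum q_j$. The ground state $k^0$ has consecutive $I_j$, symmetric about zero. Subtracting its equations and using the mean value theorem gives $q-q^0=(1+A)(k-k^0)$. The matrix $A$ is symmetric, annihilates constant vectors, and has norm at most $4/\gamma$ on $\ell^\infty$. Also $\max_j|k_j^0-q_j^0|\le C/\gamma$. Thus $z=(1+A)^{-1}k^0$ has zero sum and $z_j=q_j^0+O(1/\gamma)$.

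Put $n_m=I_{m+1}-I_m-1\ge0$. Expanding $\sum_j(k_j-P/N)^2$ about $k^0$ and dropping the quadratic term,
\[
E-P^2/N-E_0\ge2z\cdot(q-q^0)=\frac{4\pi}N\sum_{m=1}^{N-1}n_m\sum_{j>m}z_j .
\]
Because $z$ has zero sum, $\sum_{j>m}z_j=\pi m(N-m)/N+O(\min(m,N-m)/\gamma)$. The right-hand side is therefore at least $(1-C/\gamma)\sum_mn_m\varepsilon(2\pi m/N)$. Since $P\equiv-\sum_m2\pi mn_m/N$ modulo $2\pi$, subadditivity gives (a).

(b) The $k_j^0$ are bounded. Differentiating their equations gives $\partial_\gamma k_j^0=O(\gamma^{-2})$ and $L\partial_Lk_j^0=-k_j^0+O(1/\gamma)$ for $L$ near $N$. Now use $N^{-1}\sum_j(q_j^0)^2\to\pi^2/3$.

(c) This is a local exclusion bound of the type used in Ref.~\cite{Lundholm}. The $m$-body Hamiltonian is at least $(m-1)^{-1}$ times the sum of all two-body Hamiltonians, so $e(m,b)\ge\frac m2e(2,b)$. The quantity $b^2e(2,b)$ is a positive, increasing, concave function of $\gamma b$, so $e(2,b)\ge c\min(b^{-2},\gamma/b)$. Apply these bounds after dividing the interval into $\lfloor m/2\rfloor$ equal Neumann cells. At least $m/2$ atoms share their cell with another atom.

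(d) By dilation, $e(m,b)$ decreases with $b$. To add an atom to at most $N-1$ others on $[0,N]$, multiply their ground state by $\min(1,4d)$, where $d$ is the distance from the new atom to the nearest old one. This factor equals one on at least half of the interval, so the energy rises by at most $32$. Hence
\begin{equation}
e(N-m,b)\ge e(N,N)-32m .\label{ins}
\end{equation}
It remains to show that $E_0\le e(N,N)+C$. In the Neumann ground state, let $m$ be the number of atoms in two end cells of length $b\le1$, and $W$ the energy in these cells. Equation~\eqref{ins} gives $\la W\ra\le32\la m\ra$, and (c) gives $\la W\ra\ge c\la m-2\ra/b$. For a small fixed $b$, both $\la m\ra$ and $\la W\ra$ are therefore bounded. The inequality $|f(x)|^2\le\frac2b\int_0^b|f|^2+2b\int_0^b|f'|^2$ then bounds the density in the end cells. So for a fixed $s>0$, the distance $d'$ from the ends to the nearest atom exceeds $s$ with probability at least $1/2$. Multiplying the state by $\min(1,d'/s)$ costs at most $2/s^2$. The product vanishes at the ends and is a trial state for the ring.
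\end{proof}

\section{The impurity as a boundary condition}

Number the atoms so that $X=x_0\le x_1\le\dots\le x_{N-1}\le x_0+N$, with $x_{j+N}=x_j+N$. The gaps $r_j=x_{j+1}-x_j$ range over a simplex $S$ with faces $F_j=\{r_j=0\}$. We write $\partial_j=\partial/\partial x_j$, $\nabla=(\partial_j)$, and $\|f\|_{F_j}^2=\int_S\delta(r_j)|f|^2$, with the delta function counted in full.

A state of momentum $Q$ has the form $e^{iQ\bar x}u(r)$, where $\bar x=N^{-1}\sum_{j=0}^{N-1}x_j$. We normalize $\|u\|=1$. Define the unitary operators
\[
(Uf)(r_0,r_1,\dots)=f(r_1,r_2,\dots),\qquad T=e^{iQ}U .
\]
Shifting the labels by one increases $\bar x$ by one. Thus $u'=Tu$ is the amplitude for atom $1$, rather than atom $0$, to be the impurity in the same configuration. Continuity of the wave function means $u=Tu$ on $F_0$. We call functions in $H^1(S)$ with this property \emph{glued}.

Consider the quadratic form
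\[
h[f]=\|\nabla f\|^2+\gamma\sum_j\|f\|_{F_j}^2 ,
\]
and let $h_i$ be the same form with $\gamma_i$ in place of $\gamma$ on $F_{-1}$ and $F_0$. Then $\hat H-Q^2/N$ is the operator of $h_i$ on glued functions. Let $H_S$ be the operator of $h$ on all of $H^1(S)$. It commutes with $U$. If $Uf=e^{-iq}f$, then $e^{iq\bar x}f$ is a state of $N$ identical bosons with momentum $q$. Lemma~\ref{host}(a) therefore gives
\begin{equation}
H_S\ge E_0+(1-C/\gamma)\varepsilon(q)\quad\text{on the eigenspace }T=e^{i(Q-q)} .\label{edge}
\end{equation}

If the atoms with $|j|\le n$ are held fixed, the others lie in an interval of length at most $N$. By Lemma~\ref{host}(d) their energy is at least $E_0-C(n+1)$. We can thus choose $C_0$ so that each of
\[
a=h-(E_0-C_0)\|\cdot\|^2,\qquad a_i=h_i-(E_0-C_0)\|\cdot\|^2
\]
dominates $\|f\|^2+\|\partial_0f\|^2$ plus its own contact terms on $F_{-1}$ and $F_0$. In the same way, the local energy
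\[
D_R[f]=\|f\|^2+\sum_{j=0}^{3R}\|\partial_jf\|^2+\gamma\sum_{k=2}^{3R}\|f\|_{F_k}^2
\]
satisfies
\begin{equation}
D_R[f],\ D_R[Tf]\le\min(a[f],a_i[f])+CR\|f\|^2 .\label{cut}
\end{equation}
We write $D_R[f;\mathcal A]$ when the integrals are restricted to a set $\mathcal A$.

For an eigenstate, put $\kappa=\omega+C_0\ge1$. Then $a_i[f,u]=\kappa\la f,u\ra$ for all glued $f$. We often use the localization identity
\begin{equation}
a[\xi f]=\re a[\xi^2f,f]+\|f\nabla\xi\|^2 ,\label{ims}
\end{equation}
which holds for real Lipschitz $\xi$, and likewise for $a_i$.

\section{Probability of close encounters}

In this Section we use the original, unordered coordinates. For a normalized eigenstate $\Psi$, define $g_1,g_2\ge0$ by
\[
g_1(r)^2=\sum_l\la\delta(x_l-X-r)\ra,\qquad
g_2(r,y)^2=\sum_{l\ne l'}\Big\la\delta(x_l-X-r)\,\delta\Big(x_{l'}-\frac{X+x_l}2-y\Big)\Big\ra .
\]

\begin{lemma}\label{close}
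Let $\kappa\le\gamma_i^2$ and $b=b_0\kappa^{-1/2}$, with $b_0$ a small constant. For $p=1,2$ and $|r|,|y|\le b/8$,
\[
g_p\le Cb^{-1-p/2}(|r|+1/\gamma_i),
\]
where $C$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
Let $m$ count the host atoms within a distance $b$ of the impurity. Fixing $X$ and cutting the ring at $X\pm b$, Lemma~\ref{host}(d) gives $\la e(m,2b)\ra\le\kappa+C\la m\ra$ if $C_0$ is large. Since $\gamma\ge\sqrt\kappa/K$, Lemma~\ref{host}(c) gives $e(m,2b)\ge cm^2\kappa/b_0$ for $m\ge2$. For small $b_0$ it follows that $\la m^2\ra\le C$. Hence the integral of $g_p^2$ over $|r|,|y|\le b/2$ is bounded.

We next derive a Schr\"odinger inequality, following Ref.~\cite{HO}. The relative kinetic energy of the selected atoms is $-2\partial_r^2-\frac32\partial_y^2$, without the second term if $p=1$. In this paragraph, products of gradients carry the same coefficients. Let $t_p$ be the density of this kinetic energy, summed over labels as in $g_p^2$. The Cauchy-Schwarz inequality gives $t_p\ge|\nabla g_p|^2$. Test the eigenvalue equation with $\theta\Psi$, where $\theta(r,y)\ge0$. Bound the energy of the other atoms by Lemma~\ref{host}(d), and drop the remaining nonnegative terms. This gives
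\begin{equation}
\int\theta\,[t_p+2\gamma_i\delta(r)g_p^2]+\tfrac12\int\nabla\theta\cdot\nabla g_p^2\le\kappa\int\theta g_p^2 .\label{schr}
\end{equation}
Taking $\theta=\varphi/(g_p+s)$ with $\varphi\ge0$ and $s\downarrow0$, we obtain in the weak sense
\[
[-2\partial_r^2-\tfrac32\partial_y^2+2\gamma_i\delta(r)]\,g_p\le\kappa g_p .
\]

Now measure lengths in units of $b$ and set $g=b^{p/2}g_p$. A nonnegative subsolution is locally bounded by its $L^2$ norm~\cite{GT}, so $g\le C_1$ for $|r|,|y|\le1/4$. On the box $|r|,|y-y_0|\le1/8$, with $|y_0|\le1/8$, consider
\[
G=64C_1\big[\,|r|+2/(\gamma_ib)-2r^2+(y-y_0)^2\big].
\]
It exceeds $g$ on the boundary, and $[-2\partial_r^2-\frac32\partial_y^2+2\gamma_ib\,\delta(r)]G\ge C_1\ge b_0^2g$. The maximum principle gives $g\le G$. Setting $y=y_0$ proves the lemma.
\end{proof}

Choosing $\theta$ in Eq.~\eqref{schr} as the square of a cutoff also gives
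\begin{equation}
\int_{|r|<\rho}t_1\le C(\kappa+\rho^{-2})\int_{|r|<2\rho}g_1^2 .\label{cacc}
\end{equation}
The current of host atoms past the impurity is
\[
J(r)=4\sum_l\im\la\Psi,\delta(x_l-X-r)\,\partial_r\Psi\ra,\qquad\partial_r=\tfrac12(\partial_{x_l}-\partial_X).
\]
By the continuity equation it is independent of $r$. Integrating over the ring gives $J=-\la\hat V\ra$. We average $|J|\le Cg_1\sqrt{t_1}$ over $0<r<1/\gamma_i$. If $2/\gamma_i\le b/8$, Lemma~\ref{close} and Eq.~\eqref{cacc} yield $|J|\le C\kappa^{3/2}/\gamma_i$. Otherwise $\kappa\ge c\gamma_i^2$, and the same bound follows from $\la\hat P_\text{imp}^2\ra\le\kappa$, which always holds by Lemma~\ref{host}(d). Thus every eigenstate obeys
\begin{equation}
\gamma_i|\la\hat V\ra|\le C\min(\kappa^{3/2},\gamma_i\kappa^{1/2}).\label{crude}
\end{equation}

Until the proof of Theorem~2 we assume $\omega\le\bar\omega$. Let $d_1\le d_2$ be the distances from the impurity to the two nearest host atoms. Multiplication by a Lipschitz function of $d_1,d_2$ preserves gluing. Let $\xi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. For $1/\gamma_i\le\rho\le\sigma$ and small $\sigma$, Eq.~\eqref{ims} and Lemma~\ref{close} give
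\begin{equation}
a_i[\xi(d_1/\rho)u]\le C\rho,\qquad a_i[\xi(d_1/\rho)\xi(d_2/3\sigma)u]\le C\rho\sigma .\label{layer0}
\end{equation}
On $S$, we now write $r=r_0$, $x_c=(x_0+x_1)/2$ and $y=\min(x_2-x_c,\,x_c-x_{-1})$. Lemma~\ref{close} and Eqs.~\eqref{cut} and \eqref{layer0} imply, for both $f=u$ and $f=u'$,
\begin{equation}
\begin{aligned}
\|f\|^2_{r<\rho}&\le C\rho^3,& D_R[f;r<\rho]&\le C_R\,\rho,\\
\|f\|^2_{r<\rho,\,y<2\sigma}&\le C\rho^3\sigma,\qquad& D_R[f;r<\rho,\,y<2\sigma]&\le C_R\,\rho\sigma .
\end{aligned}\label{layer}
\end{equation}

\section{Locking of the lattice momentum}

\begin{lemma}\label{lock}
There is a $\tilde u$ in the domain of $H_S$ such that, for every fixed $R$,
\begin{equation}
\|(H_S-E_0-\omega)\tilde u\|=o(1),\qquad D_R[u-\tilde u]+D_R[u'-T\tilde u]=o(1).\label{quasi}
\end{equation}
Moreover, for each $\delta>0$, $\im\la u,Tu\ra=\sin(Q-q)+o(1)$ for some $q$ with $\varepsilon(q)\le\omega+\delta$.
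\end{lemma}

\begin{proof}
Split $u=u_0+u_1$ with $u_0=\xi(\gamma_id_1)u$. By Eq.~\eqref{layer0}, $a_i[u_0]\le C/\gamma_i$. Given $f\in H^1(S)$, set $f_1=f\sin\vartheta$, where $\vartheta=\frac\pi2\min(1,\gamma_id_1)$. This function vanishes on $F_{-1}$ and $F_0$, so it is glued, and it equals $f$ on the support of $u_1$.

Moving $x_0$ to its nearest neighbor shows that
\[
\|f\|^2_{d_1<\rho}\le C\rho\,(\|f\|^2_{F_{-1}}+\|f\|^2_{F_0})+C\rho^2\|\partial_0f\|^2 .
\]
With $\rho=1/\gamma_i$ and $\gamma_i\le K\gamma$, this gives $\|f\nabla\vartheta\|^2\le Ca[f]$. Adding Eq.~\eqref{ims} for $\sin\vartheta$ and $\cos\vartheta$, we get $a_i[f_1]=a[f_1]\le Ca[f]$. Therefore
\[
a[f,u_1]=a_i[f_1,u-u_0]=\kappa\la f,u_1\ra+\kappa\la f_1,u_0\ra-a_i[f_1,u_0],
\]
and the last two terms are bounded by $C(a[f]/\gamma_i)^{1/2}$.

Define $\tilde u=\kappa(H_S-E_0+C_0)^{-1}u_1$. Taking $f=u_1-\tilde u$ gives $a[u_1-\tilde u]\le C/\gamma_i$. Since $(H_S-E_0-\omega)\tilde u=\kappa(u_1-\tilde u)$, Eq.~\eqref{quasi} follows from Eq.~\eqref{cut}.

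By Eq.~\eqref{edge}, $H_S-E_0-\omega\ge\delta/2$ on all eigenspaces of $T$ with $\varepsilon(q)>\omega+\delta$, once $\gamma$ is large. The total weight of $\tilde u$, and hence of $u$, in these eigenspaces is $o(1)$. The remaining $q\in[-\pi,\pi]$ form an interval, so any average of $\sin(Q-q)$ over them is attained at one of them.
\end{proof}

\section{Velocity from the slope of the wave function at contact}

Let $\eta=\eta_\sigma(y)$ be a cutoff equal to $0$ for $y\le\sigma$ and to $1$ for $y\ge2\sigma$. The region $r<\sigma$, $y\ge\sigma$ is the product of an interval in $r$ and a domain in the tangential variables $x_c,x_2,\dots,x_{N-1}$. We write $\|f(r)\|$ for the norm at fixed $r$, and $\partial_t$ for any of $\partial_{x_c},\partial_2,\dots,\partial_{3R}$.

\begin{lemma}\label{slope}
The slopes $\alpha=\partial_r(\eta u)|_{r=0}$ and $\alpha'=\partial_r(\eta u')|_{r=0}$ exist in $L^2(F_0)$ and have norm at most $C_\sigma$. Let $w=u+zu'$ and $\alpha_w=\alpha+z\alpha'$, with $|z|=1$. For $r<\sigma/2$,
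\begin{equation}
\|\eta w(0)\|\le\frac{C_\sigma}{\gamma_i},\qquad
\|\partial_r(\eta w)(r)-\alpha_w\|\le C_\sigma\sqrt r,\qquad
\|\partial_t(\eta w)(r)\|\le C_{\sigma,R}\big(\sqrt r+\gamma_i^{-1/2}\big).\label{flat}
\end{equation}
Furthermore,
\begin{equation}
\gamma_i\la\hat V\ra=4\im\la\alpha,\alpha'\ra+O(\sqrt\sigma)+o(1).\label{vel}
\end{equation}
\end{lemma}

\begin{proof}
If $f$ and $f'$ are supported in the product region and agree on $F_0$, then $f+T^{-1}f'$ is glued. Testing the eigenvalue equation with $f'=\pm f$ shows that $w_\pm=u\pm u'$ are weak solutions of $(B+A)w_\pm=0$ in this region. Here $B=-2\partial_r^2$, with the condition $2\partial_rw_+=\gamma_iw_+$ or $w_-=0$ at $r=0$. The form $A$ consists of the tangential kinetic energy and the host contact terms, minus $E_0+\omega$. It does not depend on $r$. The argument leading to Eq.~\eqref{cut} gives $A[f]\ge-C\|f\|^2$ and $A[f]\ge\frac12\|\partial_tf\|^2-C_R\|f\|^2$.

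Let $v=\zeta(r)w_\pm$, where $\zeta$ is smooth, equals $1$ for $r\le\sigma/2$ and vanishes near $\sigma$. Impose a Dirichlet condition on $B$ at $r=\sigma$. Then $(B+A)v=\phi$, where $\phi=-4\zeta'\partial_rw_\pm-2\zeta''w_\pm$. Since $a_i[u]=\kappa$, both $\|\phi\|$ and $\|B^{1/2}v\|$ are at most $C_\sigma$. The bounded operator $B_s=B(1+sB)^{-1}$ commutes with $A$ and $\eta$. Testing with $\eta^2B_sv$ gives
\[
\|\eta(BB_s)^{1/2}v\|^2+A[\eta B_s^{1/2}v]=\|(\nabla\eta)B_s^{1/2}v\|^2+\re\la\eta B_sv,\eta\phi\ra .
\]
As $B_s\le B$, the last term is bounded by half of the first plus $\frac12\|\phi\|^2$. Letting $s\downarrow0$, we find
\[
\|B(\eta v)\|\le C_\sigma,\qquad\|B^{1/2}\partial_t(\eta v)\|\le C_{\sigma,R}.
\]
The first bound controls $\partial_r^2(\eta v)$ in $L^2$. It gives the slopes, the second estimate in Eq.~\eqref{flat}, and the boundary condition
\begin{equation}
\eta u(0)=\eta u'(0)=(\alpha+\alpha')/\gamma_i ,\label{bc}
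\end{equation}
which implies the first estimate. The second bound controls $\|\partial_r\partial_t(\eta v)\|$ and $\gamma_i^{1/2}\|\partial_t(\eta v)(0)\|$, and so gives the third.

To obtain Eq.~\eqref{vel}, average $J(r)$ over $0<r<1/\gamma_i$. In each term insert $\eta^2+(1-\eta^2)$, with $y$ the distance from the center of the pair to the nearest third atom. By Lemma~\ref{close} and Eq.~\eqref{cacc}, the part with $1-\eta^2$ is bounded by
\[
C\gamma_i\Big(\int_{|r|<1/\gamma_i,\,|y|<2\sigma}g_2^2\Big)^{1/2}\Big(\int_{|r|<1/\gamma_i}t_1\Big)^{1/2}\le\frac{C\sqrt\sigma}{\gamma_i}.
\]
In the part with $\eta^2$, the selected host atom is the right neighbor of the impurity. This part is therefore the average of $4\im\la\eta u(r),\partial_r(\eta u)(r)\ra$. The $r$ derivative of this quantity is $4\im\la\eta u,\partial_r^2(\eta u)\ra$, and $\|\eta u(r)\|\le C_\sigma/\gamma_i$ on the averaging interval. So it differs from its value at $r=0$ by at most $C_\sigma\gamma_i^{-3/2}$. By Eq.~\eqref{bc} that value is $-4\im\la\alpha,\alpha'\ra/\gamma_i$. Finally, $J=-\la\hat V\ra$.
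\end{proof}

\section{Balance between the contact force and the pressure}

\begin{lemma}\label{force}
For $w$ as in Lemma~\ref{slope}, $\ \limsup\big|2\|\alpha_w\|^2-\cP\|w\|^2\big|\le C\sigma$.
\end{lemma}

\begin{proof}
We use a virial identity of Rellich type~\cite{Rellich}, for a displacement that opens the gap $r_0$ and compresses a long but finite stretch of the gas. Put $\tilde w=\tilde u+zT\tilde u$. By Eq.~\eqref{quasi}, $\|(H_S-E_0-\omega)\tilde w\|=o(1)$ and $D_R[w-\tilde w]=o(1)$.

\textit{Step 1: the displacement.} Let $R$ be large and even. Set $\tau_k=\max(0,1-|k-2R|/R)$ and $\ell=\sum_k\tau_kr_k$. Define
\[
Y_j=1-\ell^{-1}\sum_{0<k<j}\tau_kr_k\quad(1\le j\le3R),
\]
and $Y_j=0$ for all other atoms. Then $Y\cdot\nabla r_0=1$, and $Y\cdot\nabla r_k=\lambda_kr_k$ for $k\ne0$, where $\lambda_k=-\tau_k/\ell$.

Since $\partial_i\ell=\tau_{i-1}-\tau_i$ is at most $1/R$ in size, $|\nabla\ell|\le CR^{-1/2}$. The matrix $M_{ij}=\partial_iY_j$ is supported on $1\le i,j\le3R$, where
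\[
\ell M_{ij}=-\tau_{j-1}\delta_{ij}+(1-Y_j-\mathbf 1_{i<j})\,\partial_i\ell,\qquad
\ell\,\partial_lM_{ij}=-M_{ij}\partial_l\ell-M_{lj}\partial_i\ell .
\]
Consequently, for fixed $\nu>0$, $\ell\ge\nu R/2$ and $|t|\le\sqrt R$,
\begin{equation}
\|M\|\le\frac CR,\qquad|\nabla\dv Y|\le\frac C{R^{3/2}},\qquad|\nabla\ln\det(1+tM)|\le\frac{C|t|}{R^{3/2}} .\label{jac}
\end{equation}

\textit{Step 2: compressed configurations are rare.} If $\ell\le3\nu R$, the gaps with $|k-2R|\le R/2$ enclose $R$ atoms within a length $6\nu R$. By Lemma~\ref{host}(c), any $f$ supported in this set has $D_R[f]\ge(cR/\nu)\|f\|^2$. We fix $\nu$, independently of $R$, so small that Eq.~\eqref{cut} then gives $D_R[f]\le2(a[f]-\kappa\|f\|^2)$. Take $f$ to be $\tilde w$ times a cutoff that falls from $1$ to $0$ on $2\nu R\le\ell\le3\nu R$. Its gradient is $O(R^{-3/2})$, so Eq.~\eqref{ims} yields
\begin{equation}
D_R[w;\ell\le2\nu R]\le CR^{-3}+o(1).\label{rare}
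\end{equation}
Below, $\beta(\ell)$ is a smooth cutoff that rises from $0$ to $1$ on $\nu R\le\ell\le2\nu R$.

\textit{Step 3: the stress equals the pressure.} Let $f=\beta\tilde w$, so that $a[f]\le C$ and $D_R[f]\le CR$. Apply the map $x\mapsto x+tY(x)$ with $|t|\le\sqrt R$, and shorten the ring to $N-t$. This leaves $r_0$ unchanged and multiplies every other gap by $1+t\lambda_k>0$. The map is injective on the convex set $\ell>\nu R/2$, because $\|tM\|<1/2$ there. It carries $f$, with the square root of the Jacobian, to a function of the same norm on the shorter ring. The energy of this function is
\[
\big\|(1+tM)^{-1}\big(\nabla f-\tfrac12f\nabla\ln\det(1+tM)\big)\big\|^2+\gamma\sum_k\big\la f,(1+t\lambda_k)^{-1}f\big\ra_{F_k}.
\]
By Eq.~\eqref{jac} this equals $h[f]-t\Pi[f]+O(1)$, where
\[
\Pi[f]=2\re\la\nabla f,M\nabla f\ra+\gamma\sum_k\la f,\lambda_kf\ra_{F_k}.
\]
By the variational principle it is at least $E_0(N-t)\|f\|^2$. We use Lemma~\ref{host}(b) and $h[f]\le E_0\|f\|^2+C$, and take $t=\pm\sqrt R$. The result is
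\begin{equation}
\Pi[\beta\tilde w]=-\cP\|\beta\tilde w\|^2+O(R^{-1/2})+o(1).\label{press}
\end{equation}

\textit{Step 4: stationarity.} Let $\rho<\sigma/2$, and let $\chi(r)$ rise smoothly from $0$ to $1$ on $\rho/2\le r\le\rho$. The field $Z=\chi\beta^2Y$ is smooth and tangent to every face of $S$. Its flow defines a unitary group that preserves $H^1(S)$, with generator $\mathcal Z=Z\cdot\nabla+\frac12\dv Z$. A change of variables shows that the derivative of $h[e^{t\mathcal Z}f]$ at $t=0$ is
\[
\Pi_Z[f]=2\re\sum_{i,j}\la\partial_if,(\partial_iZ_j)\partial_jf\ra+\re\la\nabla f,f\nabla\dv Z\ra+\gamma\sum_k\la f,\chi\beta^2\lambda_kf\ra_{F_k}.
\]
Since $h\ge0$, we have $h[e^{t\mathcal Z}\tilde w]-h[\tilde w]\ge2\re\la H_S\tilde w,(e^{t\mathcal Z}-1)\tilde w\ra$ for both signs of $t$. The derivatives of the two sides at $t=0$ therefore agree. Using $\re\la\tilde w,\mathcal Z\tilde w\ra=0$,
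\[
\Pi_Z[\tilde w]=2\re\la(H_S-E_0-\omega)\tilde w,\mathcal Z\tilde w\ra=o(1).
\]
The form $\Pi_Z$ is bounded by $C_{R,\rho}D_R$, so $\Pi_Z[w]=o(1)$ as well.

Consider first the terms of $\Pi_Z[w]$ in which $\chi$ is not differentiated. By Eq.~\eqref{layer}, replacing $\chi$ by $1$ changes them by at most $C_R\rho$. They then differ from $\Pi[\beta w]$ only by terms containing derivatives of $\beta$ or $\nabla\dv Y$. These are $O(1/R)+o(1)$ by Eqs.~\eqref{jac} and \eqref{rare}. By Eq.~\eqref{press}, the first group of terms equals
\begin{equation}
-\cP\|w\|^2+O(R^{-1/2})+O(C_R\rho)+o(1).\label{bulk}
\end{equation}

The other terms are supported in $r<\rho$. Those of the form $\la\partial_jw,\chi'w\ra$, with bounded coefficients, are at most $C_R\rho$ by Eq.~\eqref{layer}. What remains is
\begin{equation}
4\re\la\partial_rw,\chi'\beta^2\,Y\cdot\nabla w\ra+2\re\la\partial_rw,\chi''\beta^2w\ra ,\label{wall}
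\end{equation}
where $Y\cdot\nabla=\partial_r+\frac12\partial_{x_c}+\sum_{j\ge2}Y_j\partial_j$. Insert $\eta^2+(1-\eta^2)$. The part with $1-\eta^2$ is at most $C_R\sigma$, by the second line of Eq.~\eqref{layer}. In the part with $\eta^2$, Eq.~\eqref{flat} lets us replace $\eta w$ by $r\alpha_w$ and drop the tangential derivatives. The error, including the terms with $w\,\partial_t\eta$, is at most $C_{\sigma,R}\sqrt\rho+o(1)$. Since $\int\chi'\,dr=1$ and $\int r\chi''\,dr=-1$, this part becomes $(4-2)\|\beta\alpha_w\|^2$.

Adding Eqs.~\eqref{bulk} and \eqref{wall} and letting $\rho\to0$, we obtain
\begin{equation}
\limsup\big|2\|\beta\alpha_w\|^2-\cP\|w\|^2\big|\le CR^{-1/2}+C_R\sigma .\label{bal}
\end{equation}

\textit{Step 5: removing the cutoffs.} By the first two estimates in Eq.~\eqref{flat},
\[
\|\beta\alpha_w\|^2=3\rho^{-3}\|\beta\eta_\sigma w\|^2_{r<\rho}+O(C_\sigma\sqrt\rho)+o(1),
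\]
and the same holds with $\beta$ replaced by $1$. Together with Eq.~\eqref{layer}, this shows that the values of $\|\beta\alpha_w\|^2$ for two cutoffs $\sigma'<\sigma$ differ asymptotically by at most $C\sigma$, uniformly in $R$. Together with Eq.~\eqref{rare}, it shows that removing $\beta$ costs at most $C_\sigma\sqrt\rho+C\rho^{-3}R^{-3}$. Applying Eq.~\eqref{bal} with $\sigma'$, we find
\[
\limsup\big|2\|\alpha_w\|^2-\cP\|w\|^2\big|\le C\sigma+C_R\sigma'+CR^{-1/2}+C\rho^{-3}R^{-3}+C_\sigma\sqrt\rho .
\]
Let $\sigma'\to0$, then $R\to\infty$, and then $\rho\to0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem 1]
Subtracting the cases $z=\pm i$ of Lemma~\ref{force} gives $2\im\la\alpha,\alpha'\ra=\cP\im\la u,Tu\ra+O(\sigma)+o(1)$. Insert this in Eq.~\eqref{vel} and let $\sigma\to0$. Since $v_*=2\cP/\gamma_i$,
\[
\la\hat V\ra/v_*=\im\la u,Tu\ra+o(1).
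\]
Lemma~\ref{lock} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The spectrum on the ring is discrete, so $v_\infty=\sum_Ep_Ev_E$. Here $p_E$ is the squared norm of the projection of $\Psi_\text{in}$ on the eigenspace of energy $E$, and $v_E$ is the velocity in the normalized projection. Each projection is itself an eigenstate, so degeneracies play no role.

We need two properties of the initial state, whose representative on $S$ we call $u_\text{in}$. By the Hellmann-Feynman theorem and Lemma~\ref{host}(b), $\|\Omega\|_{F_0}^2=\partial_\gamma E_0/N\le C/\gamma^2$. Hence $\la\Omega,\hat H\Omega\ra=E_0+2(\gamma_i-\gamma)\|\Omega\|^2_{F_0}=E_0+o(1)$, and the ground-state energy of $\hat H$ is no larger. Since $\Phi$ is real, the factor $e^{iQX}$ adds the energy $Q^2$. In both protocols, therefore,
\begin{equation}
\sum_Ep_E\,\omega_E\le Q^2+o(1).\label{mean}
\end{equation}

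The second property controls high energies. Let $\hat H'$ be the Hamiltonian whose ground state is $\Phi$, with energy $E'=E_0+O(1)$. Then $(\hat H'-E')\Psi_\text{in}=e^{iQX}(Q^2+2Q\hat P_\text{imp})\Phi$ has bounded norm. For glued $f$ it follows that
\[
a_i[f,u_\text{in}]=\la f,\psi\ra+\Lambda(f),\qquad\|\psi\|\le C .
\]
For the kick, $\Lambda=0$. For the spin flip, $\Lambda(f)=2(\gamma_i-\gamma)\la f,u_\text{in}\ra_{F_0}$, and $|\Lambda(f)|\le C\|f\|_{F_0}\le C(a_i[f]/\gamma_i)^{1/2}$. Solving for the two sources separately splits $u_\text{in}$ into two parts. Their spectral weights satisfy
\[
\sum_Ep_E^{(1)}\kappa_E^2\le C,\qquad\sum_Ep_E^{(2)}\kappa_E\le C/\gamma_i,\qquad p_E\le2p_E^{(1)}+2p_E^{(2)} .
\]
By Eq.~\eqref{crude}, $1+|v_E|/v_*$ is bounded both by $C\kappa_E^{3/2}$ and by $C\gamma_i^{1/2}\kappa_E$. Thus
\begin{equation}
\sum_{\omega_E>\bar\omega}p_E\,(1+|v_E|/v_*)\le C\bar\omega^{-1/2}+C\gamma_i^{-1/2},\label{tail}
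\end{equation}
with $C$ independent of $\bar\omega$.

For $\omega_E\le\bar\omega$ we apply Theorem~1 with a tolerance $\delta'$. The product formula for the cosine gives $\cos(\pi x/2)\le1-x^2$ for $|x|\le1$. With $x=1-|q|/\pi$, this yields
\[
|\sin(Q-q)-\sin Q|\le2|\sin(q/2)|\le2\varepsilon(q)/\pi^2 .
\]
Hence $|v_E/v_*-\sin Q|\le2\omega_E/\pi^2+2\delta'$. Summing with Eqs.~\eqref{mean} and \eqref{tail},
\[
|v_\infty/v_*-\sin Q|\le2Q^2/\pi^2+2\delta'+C\bar\omega^{-1/2}+o(1).
\]
Taking $\bar\omega$ large and $\delta'$ small proves Eq.~\eqref{main}.
\end{proof}

\end{document}
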